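\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Three-Manifold Quotients of K\"ahler Groups]{Three-Manifold Quotients
of K\"ahler Groups\\ and Harmonic Conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider an exact sequence
$$1\longrightarrow N\longrightarrow G\longrightarrow Q\longrightarrow 1$$
with $G$ K\"ahler, $N$ finitely generated, and $Q$ a closed 3-manifold group
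which is neither finite nor virtually cyclic. Biswas, Mj and Seshadri proved
that, up to finite index, $Q$ is either the Heisenberg group or the product of
a surface group with $\Z$.

We give a short proof, in which all the analysis on the K\"ahler manifold is
linear Hodge theory. It needs none of the structure theorems on cuts,
hyperbolic quotients and solvable quotients of K\"ahler groups that the
original proof quotes. It also shows that the Heisenberg group does not occur.

The same argument yields a corrected form of the companion theorem for compact
complex surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, we work with an exact sequence
\begin{equation}\label{seq}
1\longrightarrow N\longrightarrow G\stackrel{q}{\longrightarrow}Q
\longrightarrow 1. \tag{$\ast$}
\end{equation}
Here $N$ is finitely generated, $Q=\pi_1(M)$ for a closed 3-manifold $M$, and
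$Q$ is neither finite nor virtually cyclic. Further, $G=\pi_1(X)$, where $X$ is
a compact K\"ahler manifold in Section~\ref{kahler} and a compact complex
surface in Section~\ref{surfaces}. Our aim is a simple proof of the following
(see Theorem~\ref{main}).

\begin{theorem}\label{maini}
If $G$ in \eqref{seq} is a K\"ahler group, then some finite index subgroup of
$Q$ is isomorphic to $\pi_1(\Sigma\times S^1)$, with $\Sigma$ a closed
orientable surface of genus at least one.
\end{theorem}

The main theorem of Biswas, Mj and Seshadri \cite[Theorem 1.2]{bms} has the
same hypotheses. Its conclusion also allows finite index subgroups of the
3-dimensional Heisenberg group, and \cite[Question 4.4]{bms} asks whether that
group can occur. Theorem~\ref{maini} thus contains their theorem and answers the
question in the negative. Every $\Sigma$ does occur, as one sees from
$X=\Sigma\times T^2$. The case $N=1$ is the conjecture of Donaldson, Goldman and
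Reznikov settled by Dimca and Suciu \cite{ds} (see Corollary~\ref{dscor}).

For complex surfaces we obtain the next result (see Theorem~\ref{main2}). The
preprint version of \cite[Theorem 1.3]{bms} states only the first alternative,
and states it for all surfaces. The examples in Section~\ref{surfaces} show that
both of our changes are necessary.

\begin{theorem}\label{main2i}
If $G$ in \eqref{seq} is the fundamental group of a non-K\"ahler compact complex
surface $X$, then one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is finitely covered by a Seifert manifold with flat or hyperbolic
base, and $G$ is virtually the fundamental group of an elliptic surface which is
a circle bundle over a Seifert manifold.
\item[(ii)] $M$ is finitely covered by an Anosov torus bundle, and every finite
cover of $X$ has first Betti number one.
\end{enumerate}
\end{theorem}

The proof in \cite{bms} follows the prime and torus decompositions of $M$ and
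quotes four theorems on K\"ahler groups. Connected sums and torus decompositions
are treated by the cut theorem of Delzant and Gromov \cite{dg}, after a study of
ends, non-amenability and acylindricity. Hyperbolic manifolds are treated by the
factorization theorem for harmonic maps \cite{ct,dp}. The $Sol$ case uses the
theorem on solvable quotients \cite{bru,del}, and the Seifert case uses Arapura's
theorem on Euler classes \cite{ara}.

We use none of the four, and the auxiliary Proposition~1.1 of \cite{bms} is not
needed. They are replaced by one principle: {\it as $N$ is finitely generated,
the first cohomology of $Q$ is almost all of the first cohomology of $G$, and so
inherits its Hodge symmetries.} We apply this with three kinds of coefficients.
\begin{enumerate}
\item[(a)] {\it Trivial coefficients.} If $b_1(M)$ is large, then
$H^1(Q,\C)$ contains two independent holomorphic forms. Their wedge product
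vanishes because $H^4(Q,\C)=0$. This handles connected sums, torus
decompositions and Seifert manifolds with hyperbolic base together, including
the Euler class.
\item[(b)] {\it A Hilbert space.} If $M$ is hyperbolic, the same argument applies
to a harmonic function with values in the $L^2$ one-forms on
$\partial\Hyp^3$.
\item[(c)] {\it Real characters.} If $M$ is an Anosov torus bundle, rescaling
turns one eigenvalue of a finite matrix into infinitely many.
\end{enumerate}

What we quote for Theorem~\ref{maini} is stated in Sections \ref{restr} and
\ref{three}:\\
(1) From complex geometry, the classical theorems of Castelnuovo--de Franchis
and Cartan--Remmert, and standard facts on fibrations over curves.\\
(2) From topology, geometrization, residual finiteness and Luecke's theorem, all
of which \cite{bms} also quotes, and the Hempel--Jaco theorem on normal
subgroups.

\smallskip

Several of the ideas have appeared before. For $N=1$, Kotschick \cite{kot12} and
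Delzant (see \cite[Section 4.3]{bms}) obtain a curve from the vanishing of $H^4$
and then apply Poincar\'e duality. Kotschick \cite{kot13} combines the orbifold
group of a fibration with the Hempel--Jaco theorem, and
Proposition~\ref{pencil} is modeled on these arguments. Equivariant harmonic
maps to Hilbert space are due to Mok \cite{mok} and Korevaar--Schoen \cite{ks}.
Reznikov \cite[Section 7]{rez} used the degree two class that they define, and
noted that the conjugate action descends to a quotient by a central subgroup.
His argument is the closest precedent for (b). The rescaling in (c) is the rank
one case of Simpson's $\C^*$-action \cite{sim}; see also \cite{bea}. The
exclusion of the Heisenberg group can also be deduced from the work of Papadima
and Suciu on 1-formality \cite{ps}. Our contribution is to make harmonic
conjugates descend through an arbitrary finitely generated kernel, and to show
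that these elementary arguments then give the whole theorem.

\section{K\"ahler Groups}\label{kahler}

Manifolds and their covers are assumed connected. Replacing $M$ by a finite
cover, and $X$ by the corresponding cover, preserves \eqref{seq} and {\it does
not change $N$}. We do this freely; in particular $M$ is always orientable. Let
$\omega$ be the K\"ahler form of $X$ and $n=\dim_\C X$. After taking a product
with $\C P^1$ we may assume $n\geq 2$.

\subsection{Restrictions from Complex Geometry}\label{restr}

A holomorphic $k$-form $\varphi$ on $X$ is closed, and integrating
$\varphi\wedge\bar\varphi\wedge\omega^{n-k}$ shows that
\begin{equation}\label{pos}
\varphi\wedge\bar\varphi\ \text{ is exact only if }\ \varphi=0 .
\end{equation}
The map $\alpha\mapsto[\Re\alpha]$ identifies the holomorphic 1-forms with
$H^1(X,\R)$.

\begin{theorem}[Castelnuovo--de Franchis, see \cite{cat91}]\label{cdf}
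Linearly independent holomorphic 1-forms $\alpha,\beta$ on $X$ with
$\alpha\wedge\beta=0$ are pulled back by a surjective holomorphic map with
connected fibers $p\colon X\to C$, where $C$ is a compact Riemann surface of
genus at least two.
\end{theorem}

\begin{lemma}[{see \cite[Sections 3 and 4]{cat03}}]\label{orb}
\mbox{}
\begin{enumerate}
\item[(i)] For $p$ as above, $p_*\colon G\to\pi_1(C)$ factors through a
surjection $\psi\colon G\to\Gamma$ with finitely generated kernel, where $\Gamma$
is a cocompact Fuchsian group.
\item[(ii)] In a cocompact Fuchsian group, a finitely generated normal subgroup
of infinite index is trivial.
\end{enumerate}
\end{lemma}

In (i), $\Gamma$ is the orbifold group of $p$, and $\ker\psi$ is the image of the
fundamental group of a smooth fiber.

\begin{theorem}[Cartan--Remmert \cite{car}]\label{remmert}
A holomorphically convex manifold $Y$ has a proper surjective holomorphic map
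$\rho\colon Y\to Z$, with connected fibers, onto a normal Stein space. The map
$\rho$ is constant on connected compact analytic sets, and automorphisms of $Y$
descend to $Z$.
\end{theorem}

The last restriction is known (cf.\ \cite{bea,sim}). We include the short proof.

\begin{lemma}\label{scale}
Let $\tau\colon G\to\Z$ be a surjection with finitely generated kernel, and for
$t\in\R$ let $\C_t$ denote $\C$ with $g\in G$ acting by $e^{t\tau(g)}$. Then
$H^1(G,\C_t)=0$ for all $t\neq 0$.
\end{lemma}

\begin{proof}
Represent $\tau$ by $\alpha+\bar\alpha$ with $\alpha$ holomorphic, and consider
the operators
$$D_t'=\partial+t\bar\alpha\wedge,\qquad D_t''=\bar\partial+t\alpha\wedge,
\qquad D_t=D_t'+D_t''$$
on the forms of $X$. All three have square zero, and the first cohomology of
$D_t$ is $H^1(G,\C_t)$. Adding the pointwise identity
$(\alpha\wedge)^*=-i[\Lambda,\bar\alpha\wedge]$ and its conjugate, multiplied by
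$t$, to the K\"ahler identities gives
$$(D_t'')^*=-i[\Lambda,D_t'],\qquad (D_t')^*=i[\Lambda,D_t''].$$
Just as for $t=0$, it follows that the Laplacian of $D_t$ is twice that of
$D_t''$. So these two elliptic complexes have isomorphic cohomology. For
$t\neq0$, multiplication by $t^j$ on forms of type $(j,k)$ conjugates $D_1''$ to
$D_t''$. Hence $\dim H^1(G,\C_t)$ is the same for all $t\neq 0$.

Let $L=\ker\tau$ and fix $g$ with $\tau(g)=1$. For $t\neq0$ we have
$H^1(\Z,\C_t)=0$, so restriction embeds $H^1(G,\C_t)$ in the $e^t$-eigenspace of
conjugation by $g$ on $\Hom(L,\C)$. As $\Hom(L,\C)$ is finite dimensional, this
eigenspace is zero for all but finitely many $t$.
\end{proof}

\subsection{3-Manifolds}\label{three}

A general reference is \cite{afw}. We use geometrization in the following form:
a closed orientable irreducible 3-manifold with no incompressible torus is
hyperbolic or Seifert fibered. We also use the Poincar\'e conjecture and the
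residual finiteness of 3-manifold groups \cite{hem87}.

By the prime decomposition and the sphere theorem, $Q$ is a free product of
finite groups, infinite cyclic groups and groups of aspherical 3-manifolds.
Therefore
\begin{equation}\label{h4}
H^4(Q,\C)=0 .
\end{equation}
As for any manifold, $H^2(Q,\R)$ injects into $H^2(M,\R)$.

\begin{theorem}[Luecke \cite{lue}, Kojima \cite{koj}]\label{luecke}
A closed orientable irreducible 3-manifold containing an incompressible torus is
finitely covered by a torus bundle over the circle, or has finite covers with
arbitrarily large first Betti number.
\end{theorem}

\begin{theorem}[{Hempel--Jaco \cite{hj}, \cite[Theorem 11.1]{hem76}}]\label{hjt}
Let $K$ be a non-trivial finitely generated normal subgroup of the fundamental
group of a closed orientable 3-manifold. If the quotient is infinite and not
virtually cyclic, then $K\cong\Z$.
\end{theorem}

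\begin{lemma}\label{tri}
For $M$ as in \eqref{seq}, one of the following holds.
\begin{enumerate}
\item[(a)] $M$ has finite covers with arbitrarily large $b_1$.
\item[(b)] $M$ is hyperbolic.
\item[(c)] $M$ is finitely covered by a torus bundle whose monodromy
$A\in{\rm SL}_2(\Z)$ is the identity, is unipotent and non-trivial, or has an
eigenvalue $\lambda>1$. The first Betti number of the bundle is $3$, $2$ or $1$
respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is not prime, then $Q$ is a free product of two non-trivial residually
finite groups, not both of order two. It therefore maps onto a free product of
finite groups of orders at least $2$ and at least $3$. The latter is virtually
free of rank at least two, so (a) holds.

If $M$ is prime, it is irreducible, since $Q\not\cong\Z$. By geometrization and
Theorem~\ref{luecke}, either (a) or (b) holds, or $M$ is finitely covered by a
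torus bundle, or $M$ is Seifert fibered. In the last case the base is flat or
hyperbolic by the hypothesis on $Q$, so $M$ is finitely covered by a circle
bundle over an orientable surface of positive genus. Genus one gives a torus
bundle, and higher genus gives (a). Finally, every element of ${\rm SL}_2(\Z)$
has a positive power of one of the three types in (c).
\end{proof}

\subsection{Harmonic Conjugates and Hyperbolic Manifolds}\label{hypsec}

In this subsection we suppose that $M$ is hyperbolic and derive a contradiction.
Thus $Q$ is a torsion-free cocompact lattice in ${\rm PSL}_2(\C)$, acting
conformally on the round sphere $S^2$.

Let $\HH$ be the real Hilbert space of $L^2$ one-forms on $S^2$, with norm
$|\cdot|$. This norm is conformally invariant, so $\pi(g)v=(g^{-1})^*v$ is an
orthogonal representation of $Q$. Let $b(g)\in\HH$ be the differential of the
logarithm of the conformal factor of $g^{-1}$. The chain rule gives
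$b(gh)=\pi(g)b(h)+b(g)$. This cocycle is well known
(cf.\ \cite[Chapter 3]{ccjjv}).

\begin{lemma}\label{hilb}
\mbox{}
\begin{enumerate}
\item[(i)] $|b(g)|\to\infty$ as $g\to\infty$ in $Q$.
\item[(ii)] There is no sequence of unit vectors $v_k$ with
$|\pi(g)v_k-v_k|\to0$ for all $g\in Q$.
\item[(iii)] $\HH$ has no non-zero finite dimensional $Q$-invariant subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing $g$ with rotations on either side does not change $|b(g)|$. So for (i)
it suffices to take $g^{-1}(z)=Rz$ with $R\to\infty$. Then
$$b(g)=d\log\frac{1+|z|^2}{R^{-2}+|z|^2}$$
converges almost everywhere to $d\log(1+|z|^{-2})$, which is not square
integrable near $0$. Fatou's lemma gives (i).

The pointwise squared length of a unit vector $v\in\HH$ is the density of a
probability measure $\mu_v$ on $S^2$. We have $\mu_{\pi(g)v}=g_*\mu_v$, and
$\mu_v-\mu_w$ has total variation at most $2|v-w|$. If (ii) failed, a weak limit
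point of the $\mu_{v_k}$ would be $Q$-invariant. If (iii) failed, the average of
$\mu_v$ over an orthonormal basis of the subspace would be $Q$-invariant. But a
probability measure invariant under a loxodromic element is carried by its two
fixed points, and $Q$ contains two loxodromic elements with no common fixed
point.
\end{proof}

Let $Y\to X$ be the cover with $\pi_1(Y)=N$; its deck group is $Q$. Put
$d^c=i(\bar\partial-\partial)$. A subscript $j$ denotes a coordinate in an
orthonormal basis of $\HH$.

\begin{lemma}\label{harm}
There is a smooth map $u\colon Y\to\HH$ with $dd^cu=0$ and
\begin{equation}\label{equiv}
u(gy)=\pi(g)u(y)+b(g)\qquad(g\in Q,\ y\in Y).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(Y)$ whose $Q$-translates sum to $1$. Then
$u_0(y)=\sum_g\chi(g^{-1}y)\,b(g)$ satisfies \eqref{equiv}. Let $\SSS$ be the
space of locally $W^{1,2}$ maps $s\colon Y\to\HH$ with $s(gy)=\pi(g)s(y)$, and
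write $\|\cdot\|$ for $L^2$ norms over $X$. We claim that
\begin{equation}\label{poin}
\|s\|\leq {\rm const}\cdot\|ds\|\qquad(s\in\SSS).
\end{equation}
If not, take $s^{k}\in\SSS$ with $\|s^k\|^2={\rm vol}(X)$ and $\|ds^k\|\to0$.
Let $U\Subset Y$ be a connected smooth domain containing a fundamental domain and
its translates by a finite generating set of $Q$. The Poincar\'e inequality on
$U$, summed over the coordinates, gives $v_k\in\HH$ with $s^k-v_k\to0$ in
$L^2(U)$. Then $|v_k|\to1$, and equivariance gives $|\pi(g)v_k-v_k|\to0$ for each
generator $g$, hence for every $g$. This contradicts Lemma~\ref{hilb}(ii).

By \eqref{poin}, $d\SSS$ is closed in the $L^2$ norm, so there is $s\in\SSS$ with
$d(u_0+s)$ orthogonal to $d\SSS$. The coordinates of $u=u_0+s$ are then harmonic.
Interior elliptic estimates, squared and summed over the coordinates, show that
$u$ is smooth.

Harmonicity says that the real $(1,1)$-forms $\gamma_j=dd^cu_j$ are primitive.
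Hence $\gamma_j\wedge\gamma_j\wedge\omega^{n-2}=-c_n|\gamma_j|^2\omega^n$ with
$c_n>0$. On the other hand, $\sum_j\gamma_j\wedge\gamma_j$ is the differential of
$\sum_jd^cu_j\wedge\gamma_j$, which descends to $X$ because $\pi$ is orthogonal.
By Stokes' theorem every $\gamma_j$ vanishes.
\end{proof}

\begin{prop}\label{hyp}
The manifold $M$ in \eqref{seq} is not hyperbolic.
\end{prop}

\begin{proof}
{\bf The conjugate is single valued.} The periods of the closed form $d^cu$ give
a $Q$-equivariant linear map $H_1(Y,\R)\to\HH$. Its image is finite dimensional
because $N$ is finitely generated, so it is zero by Lemma~\ref{hilb}(iii). Thus
$d^cu=dv$ on $Y$, and
$$F=u+iv\colon Y\longrightarrow\HH_\C=\HH\otimes\C$$
is holomorphic. For each $g\in Q$ the difference $F(gy)-\pi(g)F(y)$ is constant
in $y$. So $F$ is equivariant for an action of $Q$ on $\HH_\C$ by affine unitary
maps.

\smallskip
\noindent{\bf $F$ has rank at most one.} The constant K\"ahler form $\Omega$ of
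$\HH_\C$ is invariant under this action. Hence $\eta=F^*\Omega$ descends to a
closed semipositive $(1,1)$-form on $X$, whose rank at each point is the complex
rank of $dF$. Let $f\colon Y\to\Hyp^3$ lift a smooth map $X\to M$ inducing $q$.
Let $\Phi\colon\Hyp^3\to\HH_\C$ be a smooth equivariant map, constructed as $u_0$
was. The straight line homotopy from $F$ to $\Phi\circ f$ is equivariant, so
$\eta$ is cohomologous on $X$ to $f^*\Phi^*\Omega$. The square of this last form
is zero, as $\dim\Hyp^3=3$. Therefore $\int_X\eta^2\wedge\omega^{n-2}=0$. The
integrand is non-negative, and is positive wherever $\eta$ has rank at least two.
So $dF$ has rank at most one everywhere.

\smallskip
\noindent{\bf $Q$ is a surface group.} By \eqref{equiv}, Lemma~\ref{hilb}(i) and
the compactness of $X$, the function $|F|$ is proper on $Y$. If $y$ is in the
holomorphic hull of a compact set $E$, testing on the holomorphic functions
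$\langle F,w\rangle$, $w\in\HH_\C$, gives $|F(y)|\leq\max_E|F|$. So $Y$ is
holomorphically convex. Let $\rho\colon Y\to Z$ be as in Theorem~\ref{remmert}.

The level sets of $F$ are compact analytic sets, so $\rho$ is constant on their
connected components. On the dense open set where $dF\neq0$, these level sets are
hypersurfaces. Hence $\dim Z\leq1$. As $Y$ is non-compact, $Z$ is not a point,
and being normal it is a Riemann surface.

Since $\rho$ is proper, $Q$ acts properly discontinuously and cocompactly on $Z$.
The action is free because $Q$ is torsion-free. We obtain a compact Riemann
surface $C=Z/Q$ and an exact sequence
$$1\longrightarrow\pi_1(Z)\longrightarrow\pi_1(C)\longrightarrow Q
\longrightarrow1 .$$
The genus of $C$ is at least two, since $Q$ is non-abelian. As $\rho$ has
connected fibers, $\pi_1(Z)$ is a quotient of $N$, and so it is trivial by
Lemma~\ref{orb}(ii). Thus $Q\cong\pi_1(C)$, which contradicts
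$H^3(Q,\R)=H^3(M,\R)\neq0$.
\end{proof}

\subsection{K\"ahler Groups with 3-Manifold Quotients}

It remains to consider cases (a) and (c) of Lemma~\ref{tri}. The product
structure comes from the next proposition. We regard $H^1(Q,\R)$ as a subspace of
$H^1(X,\R)$ by means of $q$.

\begin{prop}\label{pencil}
Suppose that $X$ has linearly independent holomorphic 1-forms $\alpha,\beta$ with
$\alpha\wedge\beta=0$ and $[\Re\alpha]\in H^1(Q,\R)$. Then $Q$ is virtually
$\pi_1(\Sigma)\times\Z$, with $\Sigma$ closed, orientable and of genus at least
two.
\end{prop}

\begin{proof}
Let $\psi\colon G\to\Gamma$ be given by Theorem~\ref{cdf} and Lemma~\ref{orb}(i).
The periods of $\Re\alpha$ define a non-zero homomorphism $G\to\R$ which factors
through $\psi$ and vanishes on $N$. So $\psi(N)$ has infinite index in $\Gamma$,
and is trivial by Lemma~\ref{orb}(ii). Hence $\psi$ induces a surjection
$\phi\colon Q\to\Gamma$, whose kernel $K=q(\ker\psi)$ is finitely generated.
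Passing to finite covers, we may assume that $\Gamma$ is torsion-free, and so is
the group of a closed orientable surface of genus at least two.

The class of $i\alpha\wedge\bar\alpha$ is non-zero by \eqref{pos}, and is pulled
back from some $c\in H^2(\Gamma,\R)$. Therefore $\phi^*c\neq0$ in
$H^2(Q,\R)\subset H^2(M,\R)$. By Poincar\'e duality there is
$a\in H^1(M,\Z)=\Hom(Q,\Z)$ with $a\cup\phi^*c\neq0$. As $H^3(\Gamma,\R)=0$, the
homomorphism $a$ does not factor through $\Gamma$; that is, $a(K)\neq0$.

In particular $K$ is non-trivial, so $K\cong\Z$ by Theorem~\ref{hjt}. It follows
that $(\phi,a)\colon Q\to\Gamma\times\Z$ is injective with image of finite index.
The product of the intersections of this image with the two factors is the
required subgroup.
\end{proof}

\noindent{\bf $M$ has covers with large $b_1$:} Let $N$ be generated by $r$
elements, and pass to a cover with $b_1(M)\geq r+4$. Let $V$ be the real vector
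space of holomorphic 1-forms $\alpha$ on $X$ with $[\Re\alpha]\in H^1(Q,\R)$.
Since $b_1(X)\leq b_1(M)+r$,
$$\dim_\R(V\cap iV)\ \geq\ 2b_1(M)-b_1(X)\ \geq\ 4 .$$
Choose $\C$-linearly independent $\alpha,\beta$ in the complex vector space
$V\cap iV$. The classes of their real and imaginary parts come from $Q$. So the
class of $\alpha\wedge\beta\wedge\bar\alpha\wedge\bar\beta$ comes from
$H^4(Q,\C)$, and vanishes by \eqref{h4}. By \eqref{pos}, $\alpha\wedge\beta=0$,
and Proposition~\ref{pencil} applies.

\medskip

\noindent{\bf $M$ is a torus bundle with $A\neq I$ unipotent:} Here $b_1(M)=2$.
Let $[\Re\alpha],[\Re\beta]$ be a basis of $H^1(Q,\R)$, with $\alpha,\beta$
holomorphic. All triple products of classes in $H^1(M,\R)$ vanish. By Poincar\'e
duality the product of the two basis elements is zero in $H^2(M,\R)$, hence in
$H^2(Q,\R)$, hence in $H^2(X,\R)$. Taking the $(2,0)$-component gives
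$\alpha\wedge\beta=0$. If $\beta=z\alpha$ with $z\in\C$, then $z\notin\R$ and
$$4\,\Re\alpha\wedge\Re\beta=(\bar z-z)\,\alpha\wedge\bar\alpha$$
is exact, contrary to \eqref{pos}. So Proposition~\ref{pencil} applies. Its
conclusion is impossible for the solvable group $Q$, so this case does not occur.

\medskip

\noindent{\bf $M$ is a torus bundle with an eigenvalue $\lambda>1$:} Write
$Q=\Z^2\rtimes_A\Z$ and let $\tau$ be the composition $G\to Q\to\Z$. Its kernel
contains $N$ with quotient $\Z^2$, so it is finitely generated. Choose a non-zero
homomorphism $\ell\colon\Z^2\to\R$ with $\ell\circ A=\lambda\ell$. Then
$(x,k)\mapsto\ell(x)$ pulls back to a cocycle on $G$ with values in
$\C_{\log\lambda}$. It is non-zero on $\ker\tau$, so it is not a coboundary. By
Lemma~\ref{scale}, this case does not occur either.

\medskip

We have arrived at the main theorem.

\begin{theorem}\label{main}
Let $G$ be a K\"ahler group and $N$ a finitely generated normal subgroup. Suppose
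that $Q=G/N$ is a closed 3-manifold group, and is neither finite nor virtually
cyclic. Then $Q$ has a finite index subgroup isomorphic to
$\pi_1(\Sigma\times S^1)$, with $\Sigma$ a closed orientable surface of genus at
least one.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{tri}. In case (a) we obtained $\Sigma$ of genus at least two.
Case (b) is excluded by Proposition~\ref{hyp}. In case (c) only $A=I$ remains,
and then $\Sigma$ is the torus.
\end{proof}

\begin{cor}[\cite{ds}]\label{dscor}
A closed 3-manifold group which is K\"ahler is finite.
\end{cor}

\begin{proof}
Otherwise, by Theorem~\ref{main} with $N=1$, it is virtually $\Z$ or virtually
$\pi_1(\Sigma\times S^1)$. Both groups have odd first Betti number.
\end{proof}

\begin{rmk}
By Agol's theorem \cite{agol}, hyperbolic manifolds fall under case (a) of
Lemma~\ref{tri}. A reader willing to quote that theorem, or to quote \cite{ct} as
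in \cite{bms}, can omit Section~\ref{hypsec} and Theorem~\ref{remmert}. The proof
above uses neither result.
\end{rmk}

\section{Complex Surfaces}\label{surfaces}

K\"ahler surfaces are covered by Theorem~\ref{main}. From now on $X$ is a
non-K\"ahler compact complex surface. Its finite covers are also non-K\"ahler,
since a K\"ahler form on a finite Galois cover could be averaged.

\subsection{Restrictions for Non-K\"ahler Surfaces}

We need the following part of the classification of surfaces.

\begin{theorem}[{see \cite{bhpv}, \cite[Chapter II]{fm}, \cite{wall}}]
\label{kodaira}
A non-K\"ahler compact complex surface has odd $b_1$. If $b_1>1$, then its
minimal model has a finite unramified cover which is a principal elliptic bundle
over a curve of positive genus.
\end{theorem}

The next statement is due to Carlson and Toledo \cite{ct97} for surfaces of
class VII. It also follows from our earlier argument.

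\begin{prop}\label{hyp2}
If $G=\pi_1(X)$ in \eqref{seq}, then $M$ is not hyperbolic.
\end{prop}

\begin{proof}
By Gauduchon's theorem \cite{gau}, $X$ has a Hermitian form $\omega$ with
$dd^c\omega=0$. Inequality \eqref{poin} holds for any metric. On $\SSS$ consider
the $W^{1,2}$-bounded bilinear form
$$B(s,t)=\int_X\sum_j dt_j\wedge d^cs_j\wedge\omega
-\int_X\sum_j t_j\,d^cs_j\wedge d\omega ,$$
which equals $-\int_X\sum_jt_j\,dd^cs_j\wedge\omega$ for smooth $s$. When $t=s$,
the second integral is $\frac12\int_Xd^c|s|^2\wedge d\omega$, and this vanishes
because $dd^c\omega=0$. So $B(s,s)$ is a fixed positive multiple of $\|ds\|^2$.
By \eqref{poin} and the Lax--Milgram lemma, there is $s\in\SSS$ with
$dd^c(u_0+s)\wedge\omega=0$. As before, $u=u_0+s$ is smooth and the forms
$\gamma_j$ are primitive. The rest of Section~\ref{hypsec} uses the K\"ahler
condition only through $d(\omega^{n-2})=0$, which is automatic for $n=2$.
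\end{proof}

\subsection{Elliptic Surfaces and Class VII}

\begin{theorem}\label{main2}
Let $G=\pi_1(X)$ in \eqref{seq}. If some finite cover of $X$ has $b_1>1$, then
alternative {\rm (i)} of Theorem~\ref{main2i} holds. Otherwise alternative
{\rm (ii)} holds.
\end{theorem}

\begin{proof}
If every finite cover of $X$ has $b_1=1$, then every finite cover of $M$ has
$b_1\leq1$. Lemma~\ref{tri} and Proposition~\ref{hyp2} then give (ii).

Otherwise, pass to a finite index subgroup of $G$, and to the corresponding
finite index subgroups of $N$ and $Q$. By Theorem~\ref{kodaira} we may assume
that $X$ is a principal elliptic bundle over a curve $C$ of positive genus.
Dividing by a circle in the structure group exhibits $X$ as a circle bundle over
a Seifert manifold. There is a central extension
$$1\longrightarrow\Z^2\longrightarrow G\longrightarrow\pi_1(C)
\longrightarrow1 .$$

Suppose that $q(\Z^2)=1$. Then $Q$ is the quotient of $\pi_1(C)$ by a finitely
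generated normal subgroup. That subgroup is trivial, by Lemma~\ref{orb}(ii) in
genus at least two, and because $Q$ is not virtually cyclic in genus one. So
$Q\cong\pi_1(C)$ is not a free product, and $M$ is aspherical. This contradicts
$H^3(\pi_1(C),\R)=0$.

Therefore $Q$ has non-trivial center. Again it is not a free product, so $M$ is
irreducible and aspherical, and $Q$ is torsion-free. Thus $Q$ has an infinite
cyclic normal subgroup. A closed orientable irreducible 3-manifold with this
property is Seifert fibered \cite{cj,gab}. The base is flat or hyperbolic because
$Q$ is not virtually cyclic.
\end{proof}

\noindent{\bf Examples:}\\
1) Alternative (ii) occurs. The fundamental group of an Inoue surface of type
$S^{+}$ \cite{ino} has generators $g_0,g_1,g_2,g_3$, with $g_3$ central, subject
to
$$[g_1,g_2]=g_3^{\,r},\qquad
g_0g_jg_0^{-1}=g_1^{\,a_{j1}}g_2^{\,a_{j2}}g_3^{\,m_j}\quad(j=1,2).$$
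Here $r\neq0$, and $(a_{jk})\in{\rm SL}_2(\Z)$ has an eigenvalue greater than
one. The quotient by $N=\langle g_3\rangle$ is the group of an Anosov torus
bundle. None of its finite index subgroups has an infinite cyclic normal
subgroup, so it is not virtually a Seifert group.

\smallskip

\noindent 2) The assertion about $G$ in alternative (i) fails for K\"ahler
surfaces. By the Lefschetz theorem, a smooth ample divisor in an abelian
threefold has $G=\Z^6$, which maps onto $Q=\Z^3$. If $\Z^6$ were the group of a
circle bundle over a closed 3-manifold, the group of that manifold would be
abelian of rank at least five, contrary to \eqref{h4}.

\end{document}
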